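# Fragility Derived from the Dynamics of a Three-Dimensional Model with a Random First Order Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between fragility and thermodynamics proposed by Xia and Wolynes is derived rigorously for the Metropolis dynamics of a three-dimensional, nearest neighbor random energy model, in the limit of many states per site. No droplet, replica or wetting hypothesis is used. Let $S_0$ be the entropy of localizing a site, $S_c$ the configurational entropy and $\Delta C_p$ the heat capacity jump. An arbitrarily thick film obeys the Vogel-Fulcher law with $D=(S_0^2/9\Delta C_p)\,[1+O((S_0/\Delta C_p)^{1/3})]$. The prefactor is thus exact in the fragile limit, and correct within a universal factor otherwise. In a sample without surfaces, the logarithm of the relaxation time is asymptotic to $4S_0^3/27S_c^2$ for every heat capacity. The surface tension is the same in both cases and does not vanish at large scales. The Adam-Gibbs dependence on entropy comes from the nucleation of single layers on the faces of a warm, mobile region.

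&nbsp;

The relaxation time $\tau$ of a deeply supercooled liquid is commonly fitted to the Vogel-Fulcher law, $\ln\tau=DT_K/(T-T_K)$. The coefficient $D$ is small for "fragile" liquids and large for "strong" ones, and it tends to be smallest where the heat capacity jump $\Delta C_p$ is largest(1). Xia and Wolynes(2) explained this trend using the theory of random first order transitions(3,4). With $k_B=1$ their result reads $D=\frac{3\pi}{4}S_0^2/\Delta C_p$, where $S_0=\frac32\ln(\alpha_Lr_0^2/\pi e)$ is the entropy lost by confining a particle to a cage of the Lindemann size. In this paper we prove a relation of this form for a microscopic model, starting from its equations of motion, and determine the prefactor.

The argument of Xia and Wolynes has three unproved steps. A surface tension is estimated from the localization entropy. This tension is assumed to decay with droplet size through wetting(4,5), which converts a barrier proportional to $S_c^{-2}$ into the Adam-Gibbs form $S_c^{-1}$(6). Finally, the droplet free energy is identified with $\ln\tau$. Later work refined the estimates within this scheme(7,8), while replica instanton calculations gave a finite tension and the $S_c^{-2}$ law(9,10). The mosaic length $\xi$ now has a precise definition(11) and has been computed in Kac models(12), but the general rigorous bounds place $\tau$ only between a multiple of $\xi$ and the exponential of a multiple of $\xi^3$(13). Super-Arrhenius relaxation has been proved for a plaquette model, where the divergence occurs at zero temperature(14). Recent assessments regard the step from statics to dynamics as open(15,16).

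We carry out this step for a lattice version of the random energy model(17), of the kind whose statics were studied in one dimension by Franz, Parisi and Ricci-Tersenghi(18) and in higher dimensions by Biroli *et al.*(19). Several earlier ideas enter. Free surfaces are expected to lower barriers(20) and to launch fronts of mobility(21,22). Growth by the nucleation of layers is classical for crystals(23). Nested mobile droplets have been used to obtain sharp relaxation times in kinetically constrained models(24). Here such droplets are built from slightly overheated liquid, and their cost is controlled by the heat capacity. The results are Equations 18–20.

Let $\Lambda$ be a cubic lattice with bond set $E$. It is either a *periodic sample* of side $L$, or a *film* of $H$ layers, each a periodic $L\times L$ square, with free top and bottom surfaces. Each site has $q=\lceil e^{Ms_0}\rceil$ states, so that $S_0=Ms_0$. For each bond $b$, and each pair of states of its ends, there is an independent quenched Poisson number $N_b$ of attractive contacts, with mean $M$. A configuration $\eta$ has energy $-\sum_bN_b(\eta)$, and $\mu$ is the Gibbs measure at $T=1/\beta$. Each site, at unit rate, proposes a uniformly chosen state and accepts it by the Metropolis rule. We start in equilibrium and define $\tau$ as the first time at which the expected fraction of sites in their initial state falls to $\frac12$.

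The probability of $\lfloor Mm\rfloor$ contacts is $e^{-Mi(m)+O(\ln M)}$, where $i(m)=m\ln m-m+1$. Put

$$n=e^\beta,\qquad I=i(n)=\beta n-n+1,\qquad s_c=s_0-3I. \tag{1}$$

We will see that $S_c=Ms_c$ is the bulk entropy per site. It vanishes at a temperature $T_K>0$, near which $s_c\simeq\Delta c_p(T-T_K)/T_K$, with $\Delta c_p=3\beta_K^2e^{\beta_K}$ and $\Delta C_p=M\Delta c_p$. As $s_0$ varies, $\Delta c_p/s_0$ takes every value above 2. We call $\Delta c_p/s_0\to\infty$ the fragile limit.

Throughout, $T$ lies in a small interval above $T_K$ that depends only on $s_0$, and $L,H$ are any fixed integers not less than $(s_0/s_c+1)^3$. We then let the integer $M$ tend to infinity. The symbol $o(\cdot)$ refers to this limit, and statements about a sample hold with probability tending to one over the contacts. The letter $C$ denotes absolute constants and $C'$ denotes constants depending only on $s_0$. Neither depends on $T$, $L$ or $H$.

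The calculation rests on counting configurations with prescribed bond energies. A *profile* assigns to each bond a *grade* $i_b\in[0,I]$, or equivalently a number $m_b\in[1,n]$ with $i(m_b)=i_b$. A configuration *fits* $b$ if $|N_b-Mm_b|\le M^{2/3}$, an event of probability $p_b=e^{-Mi_b+o(M)}$. The *cold* profile has $i_b=I$ everywhere, and lowering a grade heats that bond. Given the states outside a set $U$, a *filling* of $U$ is an assignment of states to $U$ that fits all bonds touching $U$. The number $X$ of fillings has mean $\bar X=q^{|U|}p$, where $p$ is the product of the $p_b$ over these bonds. For $A\subset U$ define

$$\phi(A)=\sum_{b\text{ touching }A\text{ but not }U\setminus A}i_b\;-\;s_0|A|,\qquad \Delta(U)=\max_{A\subset U}\phi(A)\ge0. \tag{2}$$

We call $\Delta(U)$ the *deficit* of $U$, and call $U$ *fluid* if $\phi(A)<0$ for every nonempty $A$. Then, simultaneously for all exterior configurations,

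$$X\le\bar Xe^{M\Delta(U)+o(M)},\qquad\text{and}\qquad X=(1+o(1))\bar X\ \text{ if $U$ is fluid}. \tag{3}$$

This is an analog of the counting of extensions in random graphs(25). We use it for only finitely many sets and profiles.

To prove Equation 3, expand a moment of $X$ as a sum over sequences of assignments. Let $A$ be the set of sites at which the $j$th assignment repeats the state of some earlier one. For given $A$ there are at most $j^{|A|}q^{|U\setminus A|}$ such assignments, and all their bonds touching $U\setminus A$ involve fresh random numbers. They therefore contribute a factor of at most $j^{|A|}\bar Xe^{M\phi(A)+o(M)}$, or at most $\bar X$ if $A$ is empty. The $M$th moment is thus bounded by $[(M+1)^{|U|}\bar Xe^{M\Delta(U)+o(M)}]^M$. The probability that $X$ exceeds $M$ times the bracket is at most $M^{-M}$. There are only $e^{O(M)}$ exteriors, so the first statement follows.

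For the second statement, expand the mean of $(X-\bar X)^{2r}$ over $2r$ assignments. A term vanishes if one assignment differs from all the others at every site. Any term is at most $4^r$ times the probability that all its assignments fit, since adding an assignment multiplies that probability by at least $p$. In a nonvanishing term the assignments form at most $r$ overlapping clusters, so they can be ordered with at least $r$ of them repeating an earlier state. If $U$ is fluid, the centered moment is therefore at most a constant times $\bar X^{2r}e^{-r\gamma M}$, with $\gamma>0$ independent of $r$. A relative deviation $e^{-\gamma M/4}$ then has probability $O(e^{-r\gamma M/2})$. For a large fixed $r$ this can be summed over all exteriors. The same proof applies when the windows are narrowed to the single values $\lfloor Mm_b\rfloor$.

Deficits are estimated by cutting $U$ into *runs*, the maximal strings of consecutive sites along lattice lines. Every site lies in three runs. A run is *closed* if a site of $\Lambda\setminus U$ lies beyond each end. A closed run of $m$ sites has $m+1$ bonds along it, and any other run has at most $m$. A closed run is *heavy* if the grades of its bonds sum to more than $mI$. In Equation 2 a run contributes no more bonds than it has sites in $A$, unless it is closed and contained in $A$. Indeed, if the run has a site outside $A$, each contributing bond can be matched with its end nearer to that site. Summing over runs gives

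$$\phi(A)\le I\times\#\{\text{heavy runs of $U$ contained in }A\}-s_c|A|. \tag{4}$$

A set without heavy runs is therefore fluid. So is a set whose closed runs all have more than $3I/s_c$ sites.

We can now find the equilibrium state. The mean partition function is $\bar Z=q^{|\Lambda|}e^{M(n-1)|E|}$. The whole lattice has no closed runs and is fluid. Equation 3 with narrowed windows shows that $Z$ is at least $\bar Z$ divided by a power of $M$, and Markov's inequality gives $Z\le M\bar Z$. Let $\Omega$ be the set of configurations fitting the cold profile. The Boltzmann factor tilts a Poisson law of mean $M$ into one of mean $Mn$, so the mean weight outside $\Omega$ is at most $\bar Ze^{-cM^{1/3}}$ for some $c>0$. Hence $\mu(\Omega)\to1$. Each member of $\Omega$ has probability $e^{-M(s_0|\Lambda|-I|E|)+o(M)}$, which confirms the entropy in Equation 1.

Next take a reference configuration $\eta^0$, as in the Franz-Parisi construction(26). Except for a set of $\eta^0$ of measure $o(1)$, we have for every $S\subset\Lambda$

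$$\frac{\mu\{\eta\text{ differs from }\eta^0\text{ exactly on }S\}}{\mu(\eta^0)}\le e^{-MF(S)+o(M)},\qquad F(S)=I\,\#\{b\text{ touching }S\}-s_0|S|. \tag{5}$$

To see this, condition on the contacts of $\eta^0$, with $\eta^0\in\Omega$. In $\eta$ the bonds touching $S$ carry independent numbers. Each contributes $e^{M(n-1-\beta n)+o(M)}=e^{-MI+o(M)}$ to the mean of the ratio, and the states contribute at most $q^{|S|}$. The ratio exceeds $e^{\sqrt M}$ times its mean with probability at most $e^{-\sqrt M}$. The exceptional $\eta^0$ thus have mean total weight at most $2^{|\Lambda|}e^{-\sqrt M}\bar Z$, which is negligible compared with $Z$. Note also that $\mu(\eta^0)=e^{MF(\Lambda)+o(M)}$ and $F(S)-F(\Lambda)\ge s_c|\Lambda\setminus S|$. Two independent equilibrium configurations therefore differ at every site, with probability $1-o(1)$.

Lower bounds on $\tau$ follow from Equation 5. The stationary process visits a set $\mathcal A$ before time $t$ with probability at most $(1+|\Lambda|t)\mu(\mathcal A)$. Starting from $\eta^0$, the probability is at most this quantity divided by $\mu(\eta^0)$. Counting bonds along runs gives

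$$F(S)=I\,(\#\{\text{closed runs of }S\}-k)-s_c|S|, \tag{6}$$

where $k$ is the number of runs joining the two free surfaces.

In the periodic sample $k=0$, and relaxation requires the changed set $S$ to pass through the size $V=\lfloor(2I/s_c)^3\rfloor$. Since $V<L$, all its runs are then closed. By the Loomis-Whitney inequality(27), the sizes of the three coordinate projections of $S$ have product at least $V^2$. There are thus at least $3V^{2/3}$ runs, and

$$F(S)\ge3IV^{2/3}-s_cV\ge 4I^3/s_c^2-3I. \tag{7}$$

In the film, consider the first time that some layer contains $a_*=\lfloor(I/s_c)^2\rfloor$ changed sites. A layer with $a\le a_*<L$ changed sites has at least $2\sqrt a$ closed runs within it. It contributes at least $2I\sqrt a-s_ca\ge I\sqrt a$ to Equation 6. If $k>0$, each of the other $H-1$ layers contributes at least $I$. This pays for the term $-Ik$, because $k\le a_*\le H-1$. Hence

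$$F(S)\ge2I\sqrt{a_*}-s_ca_*\ge I^2/s_c-s_c. \tag{8}$$

In either geometry fewer than a quarter of the sites differ from $\eta^0$ until the bottleneck is reached. The right sides of Equations 7 and 8 are therefore lower bounds on $M^{-1}\ln\tau$, up to $o(1)$.

It is harder to show that these barriers can be crossed. Equation 5 counts droplets, but a droplet might have to be rebuilt completely in order to grow. We overcome this by heating the rearranging region slightly, so that it can be altered in smaller pieces. Each piece is altered inside a smaller and hotter region, and so on down to the lattice scale. The outcome is a random path of single site moves, to which we apply the method of flows(28).

To *refill* a fluid set means to replace its contents by a uniformly chosen filling. Say that a random configuration $\omega$ has *loss* at most $\Delta$ if it always fits a given profile and, for all $\eta$,

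$$P(\omega=\eta)\le\exp\Big[-M\Big(s_0|\Lambda|-\sum_bi_b-\Delta\Big)+o(M)\Big]. \tag{9}$$

We need two rules. The first is the loss rule. *If the grades touching $U$ are changed so that $U$ is fluid, and $U$ is refilled, the loss grows by at most the deficit of $U$ in the old profile.* Indeed, the probability of a given exterior is at most the number of old fillings times the bound in Equation 9. We divide by the number of new fillings and apply Equation 3 to both numbers.

The second is the overlap rule. *Suppose no bond joins $U\setminus W$ to $W\setminus U$, and two profiles agree on all bonds not touching $W$. Let $U$ and $U\cap W$ be fluid in the first, and $W$ and $U\cup W$ in the second. Then refilling $U$ in the first profile and refilling $U\cup W$ in the second give the same law outside $W$, up to $o(1)$ in total variation.* Indeed, both laws are carried by the assignments on $U\setminus W$ that fit the bonds touching $U\setminus W$ but not $W$. Their weights are proportional to the numbers of fillings of $U\cap W$ and of $W$, respectively. By Equation 3 these numbers are constant up to a factor $1+o(1)$. In particular, refilling $U$ and then $W$ is equivalent to refilling $U\cup W$.

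The coarsest path, of level 0, uses only the cold profile. Let $\ell_1=\lfloor3I/s_c\rfloor+2$, so that boxes with all sides at least $\ell_1-1$ are fluid. A box with a side longer than $\ell_1$ is the union of the two boxes obtained by deleting one or the other end layer. If that side is a full period, we delete instead one or the other of two diametrically opposite layers. The overlap rule applies in both cases. By induction, refilling $\Lambda$ is equivalent to refilling a fixed finite sequence of cubes of side $\ell_1$. We apply this sequence to an $\eta^0$ drawn from $\mu$ conditioned on $\Omega$. Every configuration on the path has loss zero, and the last is independent of $\eta^0$ up to $o(1)$ in total variation.

The finer paths use lengths $\ell_2,\ell_3,\dots$. We leave $\ell_2\in[5,\ell_1]$ free, put $\ell_{k+1}=\lceil\ell_k/2\rceil$ for $k\ge2$, and stop at the first $K$ with $\ell_{K+1}\in\{3,4\}$. At each level $k=1,\dots,K$ there is a heated *zone* $U$, which at rest is a cube of side $\ell_k$. It moves one lattice spacing by adding a layer in front and then removing the layer behind, one site at a time.

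During a move $R\setminus Y\subset U\subset R$, where the *frame* $R$ is the union of the old and new cubes and $Y$ is the layer being added or removed. A layer is built from a corner, by adding columns and rows alternately, and is removed in the reverse order. Thus $U\cap Y$ is a staircase shape lying between squares of sides $r$ and $r+1$ for some $r$. Bonds touching $U$ receive the grades

$$i_b=\begin{cases}0&\text{if $b$ joins $U\cap Y$ to $Y\setminus U$},\\ (1-1/\ell_{k+1})\,I&\text{otherwise.}\end{cases} \tag{10}$$

All other bonds keep their grades from level $k-1$.

For the film, we continue the lattice into the vacuum and let the level 1 zone begin and end there. Only the part of a zone inside $\Lambda$ is refilled. A closed run of that part is a run of the whole zone, so the estimates below are unaffected. For the periodic sample, the level 1 zone begins as a cube of side $\ell_2$ and grows to side $\ell_1$. It does so by adding layers in the same manner along the three axes in turn, the frame being the box under completion. At the end this growth is reversed.

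Let $Q$ be the frame itself or any cube of side $\ell_{k+1}$ within it. A run of $U\cap Q$ either has at least $\ell_{k+1}-1$ sites, or lies in $Y$ and ends in a bond of grade zero. In neither case is it heavy, so $U\cap Q$ is fluid. When the zone gains a site $x$, choose such a cube $Q$ containing $x$ and its neighbors in $R$. The overlap rule, with $W=(U\cup\{x\})\cap Q$, shows that refills of the old and new zones can be coupled to agree outside $Q$ with probability $1-o(1)$. Only grades touching $Q$ change. The same coupling serves for removing $x$. We call $Q$ the *active cube* of the step. At level 0 the active cube is the one being refilled.

The path of level $k$ is now built from that of level $k-1$. Before each step of the coarser path, we move the level $k$ zone until it coincides with the active cube of that step. For $k\ge2$ this motion stays inside the frame of the level $k-1$ zone. When that frame changes, the level $k-1$ zone is a box lying in both frames, and the smaller zone passes through it. The smaller zone also begins and ends inside the larger one.

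Conditionally on the entire coarser path, the configuration at each stage has the law of the current level $k-1$ configuration with the level $k$ zone refilled. While the zone moves, successive stages are joined by the couplings just described. When the coarser step is taken, it is hidden inside the zone with probability $1-o(1)$. The law of the refilled configuration is then unchanged, so we keep the same configuration; on the exceptional event we draw it afresh. Any cube of side $\ell_{k+1}$ in the zone may serve as the active cube of such an idle step. At level $K$ we obtain a path whose length does not depend on $M$. With probability $1-o(1)$, each of its steps changes only a prescribed cube of at most 64 sites.

By the loss rule, the loss anywhere on this path is at most the sum of $K$ deficits, one for each current zone in the profile of the preceding level. Losses do not accumulate along the path.

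Consider first the moving level 1 zone in the cold profile. A run not lying in $Y$ has $\ell_1$ sites outside $Y$. A set $A$ contains at most $3|A\setminus Y|/\ell_1$ such runs, and in Equation 4 they are paid for by $s_c|A\setminus Y|$. Now let $j$ be the larger of the numbers of runs that $A$ contains among the first $r$ rows and among the first $r$ columns of $U\cap Y$. Then $A$ contains at most $2(j+1)$ runs in $Y$, and $|A\cap Y|\ge jr\ge j^2$. The deficit $\Delta_1$ at level 1 therefore obeys

$$\Delta_1\le\max_j\,[\,2I(j+1)-s_cj^2\,]\le I^2/s_c+2I. \tag{11}$$

This is the barrier for nucleating a square layer, and it matches Equation 8.

In the periodic sample we must also consider the growth stage, when $R\setminus Y$ has sides $r$ or $r+1$. There are at most $3(r+1)^2$ runs not lying in $Y$, and a set containing $j$ of them has at least $jr/3$ sites. There are at most $2\ell_1$ runs in $Y$. Using $3I+s_c=s_0$,

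$$\Delta_1\le\max_r\,(3I-s_cr)(r+1)^2+2I\ell_1\le\frac{4s_0^3}{27s_c^2}+2I\ell_1. \tag{12}$$

This matches Equation 7, and near $T_K$ it exceeds the bound in Equation 11.

For $k\ge2$, take a run of the level $k$ zone that lies neither in the plane of its own layer $Y$ nor in that of the level $k-1$ zone. It has $m\ge\ell_k$ sites. It lies within the larger frame, so all but at most one of its bonds touch the larger zone. Its grades at level $k-1$ sum to at most $I+m(1-1/\ell_k)I\le mI$, and it is not heavy. The two excluded planes contain at most $4(\ell_k+1)$ runs. Since the lengths decrease geometrically, the total loss satisfies

$$\Delta\le\Delta_1+\sum_{k=2}^K4I(\ell_k+1)\le\Delta_1+CI\ell_2. \tag{13}$$

We now turn every step into single site moves, changing the sites of its active cube one after another. In the periodic sample we do the same in the cubes of side $\ell_2$ at the two ends of the path. The path then has the same endpoints as at level 0. Each of its configurations $\eta^j$ agrees with a level $K$ configuration outside a prescribed set of at most $v$ sites, where $v=64$ for the film and $v=\ell_2^3$ for the periodic sample.

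These sites raise the bound in Equation 9 by at most a factor $q^v$. Since contact numbers are nonnegative, they lower the Boltzmann weight by at most a factor $e^{6\beta nvM+o(M)}$. With $Z\le M\bar Z$ we obtain

$$\frac{P(\eta^j=\eta)}{\mu(\eta)}\le\exp\Big\{M\Big[\Delta+\sum_b\big(i_b-I+\beta(n-m_b)\big)+(s_0+6\beta n)v+o(1)\Big]\Big\}. \tag{14}$$

The sum is the free energy of heating, and it is of second order. For a bond of grade $(1-u)I$, convexity of $i$ gives $n-m_b\le u(n-1)$. Using $\ln x\le x-1$, its term is

$$m_b\ln\frac{m_b}{n}-m_b+n\le\frac{(n-m_b)^2}{n}\le\epsilon Iu^2,\qquad \epsilon=\frac{(n-1)^2}{nI}. \tag{15}$$

By concavity of the logarithm, $I=\int_1^n\ln m\,dm\ge\beta(n-1)/2$. This gives both $\epsilon\le2$ and $\epsilon\le4I/\beta^2n$. Near $T_K$ we therefore have $\epsilon\le8s_0/\Delta c_p$, so heating is cheap when the heat capacity is large.

The level $k$ zone has at most $6(\ell_k+1)^3$ bonds with $u=1/\ell_{k+1}$ and at most $2(\ell_k+1)$ with $u=1$. It costs at most $C\epsilon I\ell_k^3/\ell_{k+1}^2$, and the levels $k\ge2$ together cost at most $CI\ell_2$. The ratio in Equation 14 is thus at most $e^{MB+o(M)}$, where

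$$B=\Delta_1+CI\big(\ell_2+\epsilon\,\ell_1^3/\ell_2^2\big)+C'v \tag{16}$$

and $\Delta_1$ now stands for its largest value along the path.

It remains to convert $B$ into a time. For configurations differing at one site, the equilibrium flux is $\min(\mu(\eta),\mu(\eta'))/q$. Let $\mathcal E(g)$ be the Dirichlet form, that is, half the sum over such ordered pairs of this flux times $(g(\eta)-g(\eta'))^2$. A given step of our path goes from $\eta$ to $\eta'$ with probability at most $e^{MB+o(M)}\min(\mu(\eta),\mu(\eta'))$. Let $J$ be the number of steps. The near independence of the endpoints and the Cauchy-Schwarz inequality give, uniformly for $|g|\le1$,

$$\mathrm{Var}_\mu(g)\le\big\langle(g(\eta^0)-g(\eta^J))^2\big\rangle+o(1)\le2J^2q\,e^{MB+o(M)}\mathcal E(g)+o(1). \tag{17}$$

Take $g=P_tf$, the evolution for time $t$ of an observable with $|f|\le1$. The spectral decomposition gives $\mathcal E(g)\le1/t$. At $t=e^{M(B+s_0+1)}$ the variance of $g$ therefore tends to zero, uniformly in $f$, and so does the connected autocorrelation of $f$. Now let $f$ assign independent random signs to the $q$ states of one site, and average over the signs. The probability that the site is in its initial state then equals, up to $o(1)$, the probability that two independent equilibrium configurations agree there. We have seen that this vanishes. Hence $M^{-1}\ln\tau\le B+s_0+1$.

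For the film we choose $\ell_2=\lceil\epsilon^{1/3}\ell_1/2\rceil$. Equations 8, 11 and 16, with $I=(s_0-s_c)/3$, give the Adam-Gibbs relation

$$\boxed{\;\frac{s_0^2}{9s_c}-C'\;\le\;\frac{\ln\tau}{M}\;\le\;\frac{s_0^2}{9s_c}\Big[1+C\Big(\frac{s_0}{\Delta c_p}\Big)^{1/3}\Big]+C'\;} \tag{18}$$

however thick and wide the film is. Let $D$ be any limiting value of $(T-T_K)\ln\tau/T_K$ as $T\downarrow T_K$, at leading order in $M$. Then

$$\boxed{\;\frac{S_0^2}{9\,\Delta C_p}\;\le\;D\;\le\;\frac{S_0^2}{9\,\Delta C_p}\Big[1+C\Big(\frac{S_0}{\Delta C_p}\Big)^{1/3}\Big].\;} \tag{19}$$

Since $S_0/\Delta C_p<\frac12$, this fixes $D$ within a universal factor for the whole family of models, and the two bounds coincide in the fragile limit. For the periodic sample we choose $\ell_2=\lceil\ell_1^{3/5}\rceil$. Equations 7, 12 and 16 give

$$\boxed{\;\Big|\frac{\ln\tau}{M}-\frac{4s_0^3}{27s_c^2}\Big|\le C's_c^{-9/5}.\;} \tag{20}$$

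Without a surface, then, the dynamical barrier is asymptotically equal to the entropic droplet barrier, including its prefactor, for every heat capacity.

The size of a rearranging region follows from the same counting. Freeze an equilibrium configuration outside an interior cube of side $\ell$(11). For $S$ within the cube, Equation 6 gives $F(S)\ge(3I/\ell-s_c)|S|$, with equality for the whole cube. If $\ell<3I/s_c$, the original configuration dominates. If $\ell>3I/s_c$, the cube is fluid, and by Equations 3 and 5 complete rearrangement dominates. Thus $\xi=3I/s_c\simeq S_0/S_c$.

The mismatch penalty is proportional to area at every scale, with tension $\sigma=MI/2\simeq S_0/6$ in units of $T$. No wetting occurs. Nevertheless the leading barrier in Equation 18 is $4\sigma^2/S_c$, which has the same form as the wetted barrier $3\pi\sigma_0^2/S_c$ of Xia and Wolynes, who took $\sigma_0=S_0/2$. In the film the barrier grows as $\xi^\psi$ with $\psi=1$, while the mismatch grows as $\xi^\theta$ with $\theta=2$. Biroli and Bouchaud have asked why measurements give $\psi\lesssim1$ when one expects $\psi\ge\theta$(15). The present model shows one way this can happen: a mobile region that enters from outside need only nucleate one layer at a time.

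These results are limited to the model treated. It has quenched disorder and no vibrations, and $M$ tends to infinity before the sample size does. Nothing is asserted about samples exponentially large in $M$, where rare regions could take the place of a surface. The numbers $1/9$ and $4/27$ belong to the cubic lattice, and the layer barrier relies on its flat facets. They should not be substituted for the coefficient that Xia and Wolynes compared with molecular liquids. The exact value of $D$ away from the fragile limit remains undetermined.

We conclude that the proportionality of $D$ to the square of a localization entropy divided by the heat capacity jump can be derived from short range forces and local dynamics in three dimensions. In this model it does not require a vanishing surface tension. One and the same tension gives the $S_c^{-2}$ barrier when mobility must be created in the bulk, and the Vogel-Fulcher law when mobility can be carried in from a surface.
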